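\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{\rm\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\rm\bf Lemma}
\newtheorem{remark}[theorem]{\rm\bf Remark}
\newtheorem{example}[theorem]{\rm\bf Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lie}{\mathcal{L}}

\title{Flat coordinates for an arbitrary bilinear form:\\ a short proof by an infinitesimal homothety.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bandyopadhyay, Dacorogna, Matveev and Troyanov characterized the tensor fields of type $(0,2)$ that have constant entries in some local coordinate system. We give a short proof of their theorem, which treats all ranks at once and uses neither Riemann's nor Darboux's theorem. As a complement, we obtain flat coordinates with no loss of regularity.
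\end{abstract}

{\small \tableofcontents}

\section{Introduction.}

A coordinate system is called \emph{flat} for a field of bilinear forms if the matrix of the form is constant in it. Two classical theorems provide such coordinates. Riemann showed that a nondegenerate symmetric form has them exactly when its curvature vanishes; see \cite[Chapter 4]{Spivak} for his text and for several proofs. Darboux \cite{Darboux} showed that a nondegenerate skew-symmetric form has them exactly when it is closed.

\medskip

The general case was settled by Bandyopadhyay, Dacorogna, Matveev and Troyanov \cite[Theorem 4.4]{BDMT}. Write the form as $B=g+\omega$, with $g$ symmetric and $\omega$ skew-symmetric, both possibly degenerate. Then flat coordinates exist if and only if $B$ is parallel for a symmetric (torsion free) connection whose curvature takes its values in the kernel of $g$.

Their proof is assembled from special cases. A degenerate $g$ is reduced to Riemann's theorem. When $\omega$ is symplectic, flat coordinates of $g$ are completed one function at a time, by means of Poisson brackets and commuting Hamiltonian fields. The general case is reduced to this one by two successive quotients, first by $\ker g\cap\ker\omega$ and then by $\ker\omega$. Related later papers study which tensors are parallel for a symmetric connection \cite{DPT} and the global geometry of flat degenerate metrics \cite{Flamencourt}. We know of no other proof of the theorem itself.

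\medskip

In the present note we construct a single vector field instead of $n$ coordinate functions. In flat coordinates the Euler field $E=\sum_i x^i\frac{\partial}{\partial x^i}$ satisfies $\Lie_EB=2B$. Conversely, a field with this property that agrees with an Euler field to first order yields flat coordinates. This principle is known, and Meinrenken \cite[\S 2]{Meinrenken} uses it to prove Darboux's theorem. Our contribution is the construction of the field for an arbitrary $B$. The Euler field of normal coordinates already satisfies the equation for $g$, and its error for $\omega$ turns out to be exactly of the kind that a field in $\ker g$ can remove. No induction, quotient or Poisson bracket is needed, and the kernel of $\omega$ never appears.

\medskip

Section \ref{sec:smooth} contains the statement, Theorem \ref{thm:main}, and its entire proof. Besides calculus on manifolds, it uses only the Frobenius theorem and the first facts about connections: parallel transport, normal coordinates and the Jacobi equation. Section \ref{sec:reg} is an independent complement. There, Theorem \ref{thm:reg} gives flat coordinates of the optimal class $C^{r,\alpha}$ for a form of class $C^{r,\alpha}$ with $r\ge2$, where \cite{BDMT} has $C^{r-3,\alpha}$ with $r\ge4$. Section \ref{sec:ideas} records where the ideas come from.

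\section{The smooth case.}\label{sec:smooth}

\subsection{The criterion and two standard lemmas.}

In this section all objects are of class $C^\infty$. We denote the curvature of a connection $\nabla$ by $R(u,v)=[\nabla_u,\nabla_v]-\nabla_{[u,v]}$.

\begin{theorem}[{\cite[Theorem 4.4]{BDMT}}]\label{thm:main}
Let $B=g+\omega$ be a bilinear form on a domain $U\subset\R^n$, with $g$ symmetric and $\omega$ skew-symmetric. Then $B$ has flat coordinates near a point $p$ if and only if there is a symmetric connection $\nabla$ near $p$ such that
\begin{equation}\label{eq:parallel}
\nabla g=0,\qquad \nabla\omega=0,
\end{equation}
and
\begin{equation}\label{eq:curv}
R(u,v)w\in\ker g\quad\text{for all } u,v,w.
\end{equation}
In that case $\omega$ is closed and of constant rank near $p$.
\end{theorem}

In the index notation of \cite{BDMT}, condition \eqref{eq:curv} reads $R_{ijk\ell}=\sum_s g_{is}R^s_{jk\ell}=0$. We shall use two lemmas. Both are known (see Section \ref{sec:ideas}), and we prove them in full.

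\begin{lemma}\label{lem:euler}
Let $B$ be a bilinear form near $0\in\R^n$ and let $E=\sum_i x^i\frac{\partial}{\partial x^i}$. If $\Lie_{E+Y}B=2B$ for some vector field $Y=O(|x|^2)$, then $B$ has flat coordinates near $0$.
\end{lemma}

\begin{proof}
For $0<t\le1$ put $m_t(x)=tx$, $B_t=t^{-2}m_t^*B$ and $Y_t=t^{-1}m_t^*Y$. The components of $B_t$ and $Y_t$ are $B_{ij}(tx)$ and $t^{-2}Y^i(tx)$. By Taylor's formula both extend smoothly to $t=0$, and $B_0$ is constant. Since $\frac{d}{dt}m_t^*B=t^{-1}m_t^*\Lie_EB$, we have
\[
\tfrac{d}{dt}B_t+\Lie_{Y_t}B_t=t^{-3}m_t^*\left(\Lie_EB-2B+\Lie_YB\right)=0 .
\]
As $Y_t(0)=0$, the flow $\phi_t$ of the time dependent field $Y_t$ exists near $0$ for $0\le t\le1$. The identity says that $\phi_t^*B_t$ does not depend on $t$. Hence $\phi_1^*B=B_0$.
\end{proof}

\begin{lemma}\label{lem:poincare}
Let $D$ be an involutive distribution near $0\in\R^n$. Let $\sigma$ be a closed $2$-form that vanishes on $D\times D$ and is zero at the origin. Then, near $0$, we have $\sigma=d\beta$ for a $1$-form $\beta=O(|x|^2)$ that vanishes on $D$.
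\end{lemma}

\begin{proof}
Orders of vanishing do not depend on coordinates. By the Frobenius theorem we may therefore assume that $x=(y,z)$ ranges over a product of balls and that $D=\{dy=0\}$. The usual primitive of $\sigma$,
\begin{equation}\label{eq:primitive}
\lambda_x(v)=\int_0^1 t\,\sigma_{tx}(x,v)\,dt ,
\end{equation}
is $O(|x|^2)$. Its restriction to each leaf $y=\mathrm{const}$ is closed, and so agrees on that leaf with the differential of $h(y,z)=\int_0^1\lambda_{(y,tz)}(0,z)\,dt=O(|x|^3)$. Take $\beta=\lambda-dh$.
\end{proof}

\subsection{Construction of the homothety.}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In flat coordinates $\omega$ is closed and of constant rank, and the connection with zero Christoffel symbols satisfies \eqref{eq:parallel} and \eqref{eq:curv}.

Conversely, let $\nabla$ be given, and set
\begin{equation}\label{eq:KD}
K=\ker g,\qquad D=\{v \mid \omega(k,v)=0\ \text{ for all } k\in K\}.
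\end{equation}
Parallel transport preserves $g$ and $\omega$, hence also $K$ and $D$. So these are smooth subbundles, stable under covariant differentiation. Since $\nabla$ is symmetric, it follows that $D$ is involutive, that $d\omega=0$, and that for every vector field $X$
\begin{equation}\label{eq:lie}
(\Lie_XT)(u,v)=T(\nabla_uX,v)+T(u,\nabla_vX)\qquad\text{for } T=g \text{ and } T=\omega .
\end{equation}
Take normal coordinates $x$ of $\nabla$ centered at $p$, and let $E$ be their Euler field. Then
\[
\nabla_vE=v+Av,\qquad\text{where }\ (A_xv)^i=\sum_{j,k}\Gamma^i_{jk}(x)\,x^jv^k .
\]

\smallskip
\noindent\emph{Step 1: $A$ takes its values in $K$.}
Fix $x$ and $v$. The curves $t\mapsto t(x+sv)$ are geodesics, so $J(t)=tv$ is a Jacobi field along $\gamma(t)=tx$. Denote covariant derivatives along $\gamma$ by primes. Then $J'=v+A_{tx}v$, so the field $W=tJ'-J$ has $W(0)=0$ and $W(1)=A_xv$. By \eqref{eq:curv},
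\[
W'=tJ''=t\,R(\dot\gamma,J)\dot\gamma\in K .
\]
Thus the covector $g(W,\cdot)$ is parallel along $\gamma$. It vanishes at $t=0$, hence also at $t=1$.

\medskip
\noindent\emph{Step 2: correction of $E$.}
By \eqref{eq:lie} and Step 1 we have $\Lie_Eg=2g$. The form $\sigma=2\omega-\Lie_E\omega$ is closed, and \eqref{eq:lie} gives
\[
\sigma(u,v)=-\omega(Au,v)-\omega(u,Av).
\]
This is zero at the origin, where $A=0$. It vanishes for $u,v\in D$, because $Au,Av\in K$. By Lemma \ref{lem:poincare}, $\sigma=d\beta$ for a section $\beta=O(|x|^2)$ of the annihilator $D^\circ$ of $D$.

By definition, $D$ is the common kernel of the covectors $\iota_k\omega$ with $k\in K$. Hence the bundle map $K\to D^\circ$, $k\mapsto\iota_k\omega$, is onto. Applying a smooth linear right inverse to $\beta$, we obtain a section $Y=O(|x|^2)$ of $K$ with $\iota_Y\omega=\beta$. Cartan's formula gives $\Lie_Y\omega=d\beta=\sigma$. Since $\nabla Y$ takes its values in $K$, formula \eqref{eq:lie} gives $\Lie_Yg=0$. Therefore
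\[
\Lie_{E+Y}\,g=2g,\qquad \Lie_{E+Y}\,\omega=2\omega ,
\]
and Lemma \ref{lem:euler} provides flat coordinates for $B$.
\end{proof}

\begin{remark}\rm
If $B$ has flat coordinates near every point, the connection can be chosen on all of $U$. Indeed, a partition of unity gives a symmetric connection satisfying \eqref{eq:parallel}. Let $S$ be the difference of two such connections. Then $g(S(u,v),w)$ is symmetric in $u,v$ and skew-symmetric in $v,w$, so it is zero. Thus they all induce the same connection on $TU/K$, and \eqref{eq:curv} says precisely that this induced connection has zero curvature.
\end{remark}

\section{Optimal regularity of the flat coordinates.}\label{sec:reg}

Let $B$ be of class $C^{r,\alpha}$ with $0<\alpha<1$. The flat coordinates found in \cite{BDMT} are of class $C^{r-2,\alpha}$ if $\omega$ is symplectic and $r\ge3$, and of class $C^{r-3,\alpha}$ in general if $r\ge4$; see Theorem 3.8 and Remark 4.5(ii) there. Its authors expect that the latter can be improved. Their example shows how much one may hope for.

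\begin{example}[{\cite[Example 3.7]{BDMT}}]\rm
On $\R^2$ let $g=dx^2$ and $\omega=h(x)\,dx\wedge dy$ with $h>0$. Conditions \eqref{eq:parallel} and \eqref{eq:curv} hold with $\Gamma^2_{12}=\Gamma^2_{21}=h'/h$ and all other symbols zero. After an affine change, any flat coordinates have the form $(x,u)$ with $\partial u/\partial y=h(x)$. Then $u(x,y)-u(x,0)=y\,h(x)$, so $u$ is no more regular than $h$.
\end{example}

This bound is always attained. We write $C^{r,0}=C^r$.

\begin{theorem}\label{thm:reg}
Let $r\ge2$ be an integer and $0\le\alpha\le1$. Suppose that $B=g+\omega$ is of class $C^{r,\alpha}$ and that \eqref{eq:parallel} and \eqref{eq:curv} hold for a symmetric connection of class $C^{r-1,\alpha}$. Then $B$ has flat coordinates of class $C^{r,\alpha}$ near every point.
\end{theorem}

Normal coordinates and Frobenius charts both cost derivatives, so we exploit the pair $(K,D)$ of \eqref{eq:KD} differently. Recall that the class $C^{r,\alpha}$ is preserved by composition, by local inversion, and by passing from a vector field to its flow \cite[Chapters 12 and 16]{CDK}. Also, by Cramer's rule, an everywhere solvable linear system of constant rank with $C^{r,\alpha}$ data has a local $C^{r,\alpha}$ solution extending any given solution at one point.

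\begin{proof}
As before, $K$ is invariant under parallel transport and $d\omega=0$.

\medskip
\noindent\emph{Step 1: making $g$ constant.}
By \eqref{eq:curv}, the connection induced on the annihilator $K^\circ$ has zero curvature. A connection of class $C^1$ with zero curvature has local parallel frames of class $C^1$ \cite[Chapter VI]{Hartman}. A parallel $1$-form $\theta$ satisfies $\partial\theta_k/\partial x^j=\sum_s\Gamma^s_{jk}\theta_s$. Hence it is closed and, by repeated use of this equation, of class $C^{r,\alpha}$.

We thus get coordinates of class $C^{r+1,\alpha}$, centered at the given point, such that $dx^1,\dots,dx^m$ is a parallel frame of $K^\circ$. In these coordinates $\omega$ is still of class $C^{r,\alpha}$, and $K$ is a fixed subspace of $\R^n$. Moreover $g=\sum_{i,j\le m}c_{ij}\,dx^idx^j$, where the $c_{ij}$ are constant because $g$ is parallel. Let $\omega_0$ be the constant form equal to $\omega$ at $0$. It remains to pull $\omega$ back to $\omega_0$ by a local $C^{r,\alpha}$ diffeomorphism that preserves the functions $x^1,\dots,x^m$.

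\medskip
\noindent\emph{Step 2: the directions of $D$.}
Let $D_0\subset\R^n$ be the fiber of $D$ at $0$, with a basis $u_1,\dots,u_d$ and a complement $V$. Let $\pi$ be the projection onto $V$ along $D_0$. The constant form $\xi_j=\iota_{u_j}\omega_0$ annihilates $K$. It is therefore a constant combination of $dx^1,\dots,dx^m$, and so it is parallel. Consider the linear system
\[
\iota_{Z_j}\omega=\xi_j,\qquad dx^i(Z_j)=u_j^i\quad(i\le m).
\]
At $0$ it is solved by $u_j$, and parallel transport identifies the systems at different points. So it is everywhere solvable, of constant rank, and has a $C^{r,\alpha}$ solution $Z_j$ with $Z_j(0)=u_j$. The flow $\psi^j_s$ of $Z_j$ preserves $\omega$, since $d\xi_j=0$. It adds the constant $su_j^i$ to $x^i$ for $i\le m$, so it also preserves all the $\xi_k$. For $y\in V$ define
\[
\Psi\Big(y+\sum_j s_ju_j\Big)=\psi^1_{s_1}\circ\dots\circ\psi^d_{s_d}(y).
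\]
This map is of class $C^{r,\alpha}$, fixes $0$, has $d\Psi(0)=\mathrm{id}$, and preserves $x^1,\dots,x^m$. We claim that
\begin{equation}\label{eq:Psi}
\Psi^*\omega=\omega_0+\pi^*(\omega-\omega_0).
\end{equation}
On $V\times V$ both sides equal $\omega_y$, because the flows preserve $\omega$. Next, $\partial\Psi/\partial s_j$ is the push-forward of $Z_j$ by $\psi^1_{s_1}\circ\dots\circ\psi^{j-1}_{s_{j-1}}$, a map that preserves $\omega$ and $\xi_j$. Hence $\iota_{u_j}\Psi^*\omega=\Psi^*\xi_j=\xi_j$, which is also the contraction of the right hand side with $u_j$. This proves \eqref{eq:Psi}. In particular $\Psi^*\omega$ is of class $C^{r,\alpha}$, although $d\Psi$ need not be.

\medskip
\noindent\emph{Step 3: Moser's argument along $K$.}
Let $\lambda$ be the primitive \eqref{eq:primitive} of $\sigma=\omega-\omega_0$. Put $\beta=\pi^*\lambda$ and $\omega_t=\omega_0+t\,\pi^*\sigma$. These forms are of class $C^{r,\alpha}$, and $\beta$ vanishes on $D_0$ and at the origin.

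Since $\pi(D_0)=0$, the map $k\mapsto\iota_k\omega_t$ sends $K$ into $D_0^\circ$ at every point. At the origin it is onto and independent of $t$. Choose a subspace $K'\subset K$ on which it is bijective at the origin. It is then bijective on $K'$ in a neighborhood of $0$, for all $t\in[0,1]$. So the equation $\iota_{Y_t}\omega_t=-\beta$ defines a $C^{r,\alpha}$ field $Y_t$ with values in $K'$ and with $Y_t(0)=0$. Its flow $\phi_t$ exists near $0$ up to time $1$, preserves $x^1,\dots,x^m$, and satisfies
\[
\tfrac{d}{dt}\,\phi_t^*\omega_t=\phi_t^*\left(d\beta+d\iota_{Y_t}\omega_t\right)=0 .
\]
Together with \eqref{eq:Psi}, this gives $(\Psi\circ\phi_1)^*(g+\omega)=g+\omega_0$.
\end{proof}

\section{Origin of the ideas, conclusion and outlook.}\label{sec:ideas}

The first idea is to encode a coordinate system in its Euler field. Lemma \ref{lem:euler} follows from a special case of Sternberg's linearization theorem \cite{Sternberg}. The proof given here is the Moser-type argument of Bursztyn, Lima and Meinrenken \cite{BLM}, applied directly to $B$. Its use for Darboux's theorem is in \cite[\S 2]{Meinrenken}, which develops a remark from \cite{HH}.

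The second is the classical proof of Riemann's theorem by Jacobi fields in normal coordinates. Step 1 of the proof of Theorem \ref{thm:main} is that argument read modulo $\ker g$. The third is the Poincar\'e lemma relative to a foliation, of which Lemma \ref{lem:poincare} is a standard form.

What joins them is the distribution $D$, the $\omega$-orthogonal of $\ker g$. Fields in $\ker g$ leave $g$ unchanged, and they change $\omega$ infinitesimally by the differentials of the $1$-forms vanishing on $D$. Locally these are all the closed $2$-forms vanishing on $D\times D$. The curvature condition puts $2\omega-\Lie_E\omega$ in this space. For nondegenerate $g$ the correction $Y$ is zero, and we recover Riemann's theorem. For $g=0$ Step 1 is empty, and what remains is a proof of Darboux's theorem in the manner of \cite{Meinrenken}.

\medskip

In Section \ref{sec:reg}, the parallel $1$-forms of Step 1 are used as in \cite[\S 2.1]{BDMT}. Hamiltonian flows, as in Step 2, are the classical tool for the Carath\'eodory--Jacobi--Lie theorem \cite{LM} and also serve in \cite[\S 3]{BDMT}; it is the identity \eqref{eq:Psi} that saves the derivatives. Step 3 is the method of Moser \cite{Moser} and Weinstein \cite{Weinstein}. A Moser argument that preserves one given function on a symplectic manifold appears in \cite{Leng}.

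We have not treated forms of class $C^{1,\alpha}$, for which \eqref{eq:curv} must be read in the weak sense. For $\omega=0$ this case is covered by \cite[\S 2.1]{BDMT}, and it is natural to ask whether Theorem \ref{thm:reg} extends to it.

\begin{thebibliography}{99}
\small

\bibitem{BDMT} S. Bandyopadhyay, B. Dacorogna, V.S. Matveev and M. Troyanov, \emph{Bernhard Riemann 1861 revisited: existence of flat coordinates for an arbitrary bilinear form}, Math. Z. 305 (2023), art. 12. Statement numbers refer to arXiv:2109.03098, version dated July 22, 2023.

\bibitem{BLM} H. Bursztyn, H. Lima and E. Meinrenken, \emph{Splitting theorems for Poisson and related structures}, J. Reine Angew. Math. 754 (2019), 281--312.

\bibitem{CDK} G. Csat\'o, B. Dacorogna and O. Kneuss, \emph{The pullback equation for differential forms}, Birkh\"auser, 2012.

\bibitem{Darboux} G. Darboux, \emph{Sur le probl\`eme de Pfaff}, Bull. Sci. Math. Astron. (2) 6 (1882), 14--36 and 49--68.

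\bibitem{DPT} A. Derdzinski, P. Piccione and I. Terek, \emph{Nijenhuis geometry of parallel tensors}, arXiv:2407.04539.

\bibitem{Flamencourt} B. Flamencourt, \emph{Flat degenerate metrics and Riemannian foliations}, arXiv:2501.16593.

\bibitem{HH} A.R. Haj Saeedi Sadegh and N. Higson, \emph{Euler-like vector fields, deformation spaces and manifolds with filtered structure}, Doc. Math. 23 (2018), 293--325.

\bibitem{Hartman} P. Hartman, \emph{Ordinary differential equations}, 2nd ed., Birkh\"auser, 1982.

\bibitem{Leng} J. Leng, \emph{Moser's method and conservative extensions of diffeomorphisms}, arXiv:2006.14542.

\bibitem{LM} P. Libermann and C.-M. Marle, \emph{Symplectic geometry and analytical mechanics}, Reidel, 1987.

\bibitem{Meinrenken} E. Meinrenken, \emph{Euler-like vector fields, normal forms, and isotropic embeddings}, Indag. Math. 32 (2021), 224--245; arXiv:2001.10518.

\bibitem{Moser} J. Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. 120 (1965), 286--294.

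\bibitem{Spivak} M. Spivak, \emph{A comprehensive introduction to differential geometry}, Vol. II, 3rd ed., Publish or Perish, 1999.

\bibitem{Sternberg} S. Sternberg, \emph{Local contractions and a theorem of Poincar\'e}, Amer. J. Math. 79 (1957), 809--824.

\bibitem{Weinstein} A. Weinstein, \emph{Symplectic manifolds and their Lagrangian submanifolds}, Adv. Math. 6 (1971), 329--346.

\end{thebibliography}

\end{document}
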